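\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newcommand{\cO}{\mathcal O}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\begin{center}
{\Large\bf Smooth Causal Rotating Solutions to Einstein-Maxwell-Chern-Simons
Theory with Two Gauge Fields in 2+1 Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

{\small The known self-dual solutions of Einstein-Maxwell-Chern-Simons theory with finite mass contain closed timelike curves. We show that one gauge field cannot support a self-dual or strictly stationary soliton on a smooth spacelike plane, and that two gauge fields of equal topological mass can. For every nonzero value of that mass we obtain an infinite-dimensional family of self-dual solutions, labelled by two holomorphic functions. They are smooth, horizonless, stably causal and asymptotically anti-de Sitter, with finite mass and angular momentum. The stationary ones are geodesically complete and need not be circularly symmetric. The others oscillate periodically and include solutions with no Killing vector.}

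\section{Introduction}

The black hole of Ba\~nados, Teitelboim and Zanelli (BTZ) \cite{btz} has finite mass $M$ and angular momentum $J$. Its charged relatives do not, because the Maxwell potential in 2+1 dimensions is logarithmic. This applies in particular to the rotating solution with a self-dual field \cite{kk}.

A topological mass term \cite{djt} removes the divergence. Cl\'ement \cite{clem} and, independently, Fernando and Mansouri \cite{fm} found self-dual solutions of the resulting theory which are horizonless, have finite $M$ and $J$, and approach the extreme BTZ metric. Dereli and Obukhov \cite{do} gave the general stationary, circularly symmetric, self-dual solution. Andrade {\it et al.} \cite{abbg} proved, without assuming self-duality, that a black hole with these symmetries cannot carry such a field.

These solutions have a serious defect. In units where $\Lambda=-1$, with topological mass $\mu>0$, charge parameter $Q_e$ and proper radial distance $\rho$, the solutions of \cite{fm} have
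\begin{equation}
g_{\phi\phi}=e^{2\rho}+\frac M2-\frac{\pi Q_e^2}{2\mu(\mu+1)}\,e^{-2\mu\rho},
\qquad -\infty<\rho<\infty .
\end{equation}
There is no centre, and the circles in the interior are closed timelike curves, as noted in \cite{clem}.

In this paper we obtain self-dual solutions of finite mass which are smooth on $\mathbb R^3$ and have a global time function. We show first that this is impossible with one gauge field. We therefore take two, with the same topological mass, and impose self-duality on their complex combination. The theory of \cite{fm} is the case in which the second field vanishes. The self-duality condition now has a second branch, which we treat without assuming any symmetry and without restricting the matter field to small amplitude.

The paper is arranged as follows. Section 2 gives the field equations and the obstruction for one gauge field. In section 3 we find the general local solution on the new branch and construct global solutions. Their mass and angular momentum are computed in section 4. In section 5 we collect the results in a theorem and prove causality. Section 6 compares them with earlier work.

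\section{The Equations of Motion}

We use signature $(-++)$ and set $G=1/8$, $\Lambda=-1$. The Hodge dual is defined by $\eta\wedge*\eta'=\langle\eta,\eta'\rangle\,\theta^0\wedge\theta^1\wedge\theta^2$ in an oriented orthonormal coframe. The action is
\begin{equation}
I=\frac1{2\pi}\int(R+2)*1-\frac12\sum_{I=1}^2\int\left(F^I\wedge*F^I+\mu A^I\wedge F^I\right),
\end{equation}
with $F^I=dA^I$. Reversing the orientation changes the sign of $\mu$, so we take $\mu>0$. In terms of the complex one-form $f=\sqrt\pi*(F^1+iF^2)$, the field equations are
\begin{equation}\label{eom}
df=\mu*f,\qquad R_{ab}=-2g_{ab}+\re(f_a\bar f_b).
\end{equation}
Every solution has the global potential $A^1+iA^2=-f/(\mu\sqrt\pi)$. We call a solution {\it self-dual} if
\begin{equation}\label{sd}
g^{ab}f_af_b=0 .
\end{equation}
For one gauge field $f$ is real, and (\ref{sd}) is the condition $\tilde E=\pm\tilde B$ of \cite{fm}.

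\begin{prop}
Let $f$ be a real solution of (\ref{eom}). Let $\Sigma$ be a connected spacelike surface, exhausted by compact regions $\Sigma_j$ with smooth boundary. Then $f$ vanishes on $\Sigma$ in each of the following cases:

(a) $f$ is self-dual and $\oint_{\partial\Sigma_j}|f|\to0$;

(b) the metric has a Killing vector $\xi$ which is timelike on $\Sigma$, and $\oint_{\partial\Sigma_j}f(\xi)f\to0$.
\end{prop}

\begin{proof}
(a) Let $N$ be the unit normal, $s=f(N)$, and $f_\Sigma$ the pull-back of $f$. Then $df_\Sigma=-\mu s\,dS$, and self-duality gives $|f_\Sigma|=|s|$. With $h(s)=s/\sqrt{s^2+\epsilon^2}$, Stokes' theorem gives
\[
\mu\int_{\Sigma_j}s\,h(s)\,dS=\int_{\Sigma_j}h'(s)\,ds\wedge f_\Sigma-\oint_{\partial\Sigma_j}h(s)f .
\]
As $\epsilon\to0$, the function $s\,h'(s)$ stays bounded by $1$ and tends to zero pointwise. Hence $\mu\int_{\Sigma_j}|s|\,dS\le\oint_{\partial\Sigma_j}|f|$. So $s=0$, and then $f=0$.

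(b) The Einstein equation gives $\mathcal L_\xi(f\otimes f)=0$, so $\mathcal L_\xi f=0$. Thus $d(f(\xi))=-\mu\,i_\xi*f$, and
\[
d\big(f(\xi)f\big)=\mu*\big(2f(\xi)f-\langle f,f\rangle\,\xi^\flat\big).
\]
The pull-back of the right side is $-2\pi\mu\,T_{ab}\xi^aN^b\,dS$, where $T_{ab}$ is the Maxwell stress tensor. This has a fixed strict sign wherever $f\ne0$, and its integral over $\Sigma_j$ tends to zero.
\end{proof}

The inheritance of symmetry used in (b) is known \cite{cps}, and the integral argument is of Lichnerowicz type \cite{sos}. Both boundary conditions hold if $\Sigma$ is a plane, $\xi$ has bounded $t$ and $\phi$ components, and the field falls off as in \cite{fm}, with $f_t,f_\phi=O(r^{-\mu})$.

For complex $f$, condition (\ref{sd}) says that $\re f$ and $\im f$ are orthogonal and have equal norm. Where $f\wedge\bar f=0$, $f$ is a multiple of a real null form, as in \cite{fm}. Where $f\wedge\bar f\neq0$, both parts are spacelike. There is then an oriented coframe in which $f$ is a multiple of
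\[
m=\theta^1+i\theta^2,\qquad\hbox{and}\qquad *f=i\theta^0\wedge f .
\]
This is the new branch.

Write the connection forms as $n=\omega^0{}_1+i\omega^0{}_2$ and $a=\omega^2{}_1$. For a complex one-form $\eta$ put $[\eta]=\frac i2\eta\wedge\bar\eta$. The first Cartan equations are
\begin{equation}\label{c1}
d\theta^0+\re(\bar n\wedge m)=0,\qquad dm+ia\wedge m=\theta^0\wedge n .
\end{equation}
In three dimensions the Ricci tensor determines the curvature. If $f=qm$, the Einstein equation says that $R^0{}_i=-\theta^0\wedge\theta^i$ and $R^1{}_2=(|q|^2-1)\theta^1\wedge\theta^2$. That is,
\begin{equation}\label{c2}
dn+ia\wedge n=-\theta^0\wedge m,\qquad da=[n]+[m]-[f].
\end{equation}
As in the $SL(2,\mathbb R)\times SL(2,\mathbb R)$ form of pure gravity \cite{cs}, define
\[
m_1=\tfrac12(m+in),\quad m_2=\tfrac12(m-in),\quad a_1=a+\theta^0,\quad a_2=a-\theta^0 .
\]
Then $\re(\bar n\wedge m)=2[m_2]-2[m_1]$ and $[n]+[m]=2[m_1]+2[m_2]$. Equations (\ref{c1}), (\ref{c2}) and the gauge field equation are therefore equivalent to
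\begin{equation}\label{split}
dm_j+ia_j\wedge m_j=0,\qquad da_j=4[m_j]-[f],\qquad df=i\mu\,\theta^0\wedge f ,
\end{equation}
for $j=1,2$.

\section{Exact Solutions}

On a domain of the complex $z$ plane, $\Delta$ and $\nabla$ denote the Euclidean Laplacian and gradient, and integrals are taken with respect to Euclidean area. For real $\psi$ put $d^c\psi=2\im(\psi_zdz)$. Then
\begin{equation}\label{dc}
dd^c\psi=\Delta\psi\,[dz],\qquad (d\psi+i\,d^c\psi)\wedge dz=0 .
\end{equation}

\begin{prop}
Let $\alpha,\beta,P$ be holomorphic, and let the real functions $U,V$ satisfy
\begin{equation}\label{toda}
\Delta U=4|\alpha|^2e^{2U}-b,\qquad \Delta V=4|\beta|^2e^{2V}-b,\qquad b=|P|^2e^{-\mu(U-V)} .
\end{equation}
Put $\chi=\alpha e^{U-i\tau}+\beta e^{V+i\tau}$. Wherever $\chi\ne0$,
\begin{equation}\label{sol}
\begin{aligned}
ds^2&=-\Big(d\tau+\tfrac12d^c(U-V)\Big)^2+|\chi|^2|dz|^2,\\
f&=P\,e^{-\mu(U-V)/2+i\mu\tau}\,dz
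\end{aligned}
\end{equation}
is a self-dual solution. Conversely, every self-dual solution has this form near each point where $f\wedge\bar f\ne0$.
\end{prop}

\begin{proof}
Take
\[
m_1=\alpha e^{U-i\tau}dz,\quad m_2=\beta e^{V+i\tau}dz,\quad a_1=d\tau+d^cU,\quad a_2=-d\tau+d^cV .
\]
Then $m=m_1+m_2$ and $\theta^0=\frac12(a_1-a_2)$ give the metric (\ref{sol}). The first and last equations of (\ref{split}) follow from (\ref{dc}). The middle ones are (\ref{toda}).

For the converse, let $X$ be the frame vector dual to $\theta^0$. Rotate $\theta^1,\theta^2$ so that $a(X)=0$. Differentiating the last equation of (\ref{split}) gives $d\theta^0\wedge f=0$. Since $d\theta^0$ is real, $i_Xd\theta^0=0$, and (\ref{c1}) gives $n(X)=0$. Contracting (\ref{split}) with $X$ now gives
\[
\mathcal L_Xm_1=-im_1,\quad \mathcal L_Xm_2=im_2,\quad \mathcal L_Xf=i\mu f,\quad \mathcal L_Xa_j=0 .
\]
Choose $\tau$ with $X\tau=1$. The forms $e^{i\tau}m_1$, $e^{-i\tau}m_2$, $e^{-i\mu\tau}f$, $a_1-d\tau$ and $a_2+d\tau$ descend to the local orbit space of $X$. Choose an isothermal coordinate $z$ there such that $f$ is a multiple of $dz$. Then $m$ and $n=\mathcal L_Xm$ are multiples of $dz$, and so are $m_1$ and $m_2$.

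Solving Poisson's equation locally, we can write $a_1-d\tau=d^cU+d\lambda_1$ and $a_2+d\tau=d^cV+d\lambda_2$. A shift of $\tau$ and a rotation of the frame remove $\lambda_1$ and $\lambda_2$. Define $\alpha,\beta,P$ by the expressions above for $m_1,m_2,f$. Then (\ref{split}) says that they are holomorphic and that (\ref{toda}) holds.
\end{proof}

We now construct global solutions on the unit disc $D$. Put
\[
\alpha=1,\qquad x=1-|z|^2,\qquad U=w-\ln x .
\]
The choice $w=V=\beta=P=0$ gives anti-de Sitter space. Our data are a number $\nu\in(0,1)$ and two functions $P_0\not\equiv0$ and $\beta$, holomorphic near $\bar D$, such that
\begin{equation}\label{data}
\max_{\bar D}|\beta|\le\frac\nu4\,e^{-\Gamma/4},\qquad
\Gamma=2\pi\Big(\frac e\nu\Big)^\mu\,\frac{\max_{\bar D}|P_0|^2}{\int_D|P_0|^2x^\mu}.
\end{equation}
This restricts only $\beta$. With $P=cP_0$, equations (\ref{toda}) become
\begin{gather}
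\Delta w=\frac{4(e^{2w}-1)}{x^2}-b,\qquad \Delta V=4|\beta|^2e^{2V}-b,\label{wV}\\
b=c^2|P_0|^2x^\mu e^{\mu(V-w)} .\label{b}
\end{gather}
We also use the potential $p$ defined by $\Delta p=-b$ and $p|_{\partial D}=0$.

\begin{prop}
For all data (\ref{data}) there are $c>0$ and a solution $w,V\in C^\infty(D)\cap C^1(\bar D)$ of (\ref{wV}), (\ref{b}), vanishing on $\partial D$, with
\begin{equation}\label{flux}
\int_Db=2\pi(1-\nu).
\end{equation}
It satisfies $0\le w\le Cx^2$, $V\le p$ and $|\beta|e^V\le\nu/4$. If $P_0=z^k$ and $\beta=0$, it can be chosen radial.
\end{prop}

\begin{proof}
We use the maximum principle, standard elliptic estimates and Schauder's fixed point theorem \cite{gt}. Let $K$ be the set of $b\in C(\bar D)$ which satisfy $0\le b\le\Gamma x^\mu$ and (\ref{flux}). It is closed and convex, and it contains a multiple of $|P_0|^2x^\mu$.

{\it Step 1: solving (\ref{wV}) for given $b\in K$.} Since $\Delta x=-4$, we have $0\le p\le\Gamma x/4$. Since $|\beta|\le1$, the functions $-x$ and $p$ are a subsolution and a supersolution for $V$. So there is a solution with $-x\le V\le p$, and (\ref{data}) gives $|\beta|e^V\le\nu/4$.

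For $w$, put $L=\Delta-8/x^2$, $\delta=\min(\mu,1)$ and $W=3x^2-x^{2+\delta}$. From $Lx^s=4(s-2)(s+1)x^{s-2}-4s^2x^{s-1}$ we get
\begin{equation}\label{barrier}
LW\le-12\,\delta\,x^\delta .
\end{equation}
As $e^{2w}-1\ge2w$, the function $\Gamma W/(12\delta)$ is a supersolution, while $0$ is a subsolution. Solving on smaller discs and passing to the limit gives a solution between them.

The nonlinear terms in (\ref{wV}) are nondecreasing. By the maximum principle, $w$ and $V$ are unique, and each changes by at most $\frac14\|b-b'\|_\infty$ when $b$ is replaced by $b'$. Their Laplacians are bounded uniformly over $K$, so they are uniformly bounded in $C^1(\bar D)$.

{\it Step 2: a bound on $V-w$ which does not involve $\Gamma$.} For $\zeta\in D$ put
\[
s_\zeta(z)=\ln\Big|\frac{1-\bar\zeta z}{z-\zeta}\Big|,\qquad
w_\zeta=\ln\frac{\nu\sinh s_\zeta}{\sinh\nu s_\zeta}.
\]
The metric $e^{2w_\zeta}x^{-2}|dz|^2$ has curvature $-4$ and a cone of angle $2\pi\nu$ at $\zeta$. So $w_\zeta$ solves the first equation of (\ref{wV}) with $b$ replaced by a point mass $2\pi(1-\nu)$ at $\zeta$. Moreover
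\[
w_\zeta-(1-\nu)s_\zeta=\ln\frac{\nu(1-e^{-2s_\zeta})}{1-e^{-2\nu s_\zeta}}\in[\ln\nu,0].
\]
Average over the probability measure $d\sigma=b(\zeta)\,d^2\zeta/(2\pi(1-\nu))$. Since $p=(1-\nu)\int s_\zeta\,d\sigma$, the function $\int w_\zeta\,d\sigma$ is continuous on $\bar D$ and vanishes on $\partial D$. By Jensen's inequality it is a weak subsolution for $w$. Therefore
\begin{equation}\label{jensen}
w\ge\int w_\zeta\,d\sigma\ge p+\ln\nu\ge V+\ln\nu .
\end{equation}
Where $V<w$ we have $\Delta(V-w)\le4e^{2w}-4(e^{2w}-1)=4$. So $V-w+x$ is superharmonic wherever it is negative, and hence it is nowhere negative. Thus
\begin{equation}\label{key}
-1\le V-w\le\ln(1/\nu).
\end{equation}

{\it Step 3: the fixed point.} Map $b$ to the right side of (\ref{b}), with $c$ chosen so that (\ref{flux}) holds. By (\ref{key}) and the definition of $\Gamma$, this maps $K$ into itself. By Step 1 the map is continuous and has precompact image. It therefore has a fixed point, which is smooth in $D$ by elliptic regularity. If $P_0=z^k$ and $\beta=0$, the same argument applies to the radial elements of $K$.
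\end{proof}

Since $e^U\ge1/x\ge1$, we have
\begin{equation}\label{chi}
|\chi|\ge e^U-\nu/4>0 .
\end{equation}
So (\ref{sol}) is a smooth solution on all of $\mathbb R\times D$.

\section{Mass and Angular Momentum}

Near $\partial D$ put $z=e^{-y+iu}$. We write $\cO(y^s)$ for a function which is $O(y^s)$ together with all its derivatives under $y\partial_y$, $\partial_u$ and $\partial_\tau$. Angular averages are denoted by $\langle\,\cdot\,\rangle$.

\begin{prop}
There are smooth functions $w_2,V_1,V_2,p_1$ of $u$ such that
\begin{equation}\label{exp}
\begin{gathered}
w=w_2y^2+\cO(y^{2+\delta}),\qquad p=p_1y+\cO(y^{2+\delta}),\\
V=V_1y+V_2y^2+\cO(y^{2+\delta}).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
We first show by induction that $\partial_u^jw=O(x^2)$ and $\partial_u^jV,\partial_u^jp=O(x)$. This is known for $j=0$. Assume it up to order $j$. Since $\partial_u$ commutes with $\Delta$ and $x$, the three $j$th derivatives have bounded Laplacian. They vanish on $\partial D$, so they lie in $C^1(\bar D)$. Hence the next $u$ derivatives are continuous and vanish on $\partial D$. The interior gradient estimate on discs of radius $x/4$ also gives $\partial_u^{j+1}w=O(x)$.

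Differentiating the equations once more shows that $\Delta\partial_u^{j+1}V$ and $\Delta\partial_u^{j+1}p$ are bounded, and that $L\partial_u^{j+1}w=O(x^\delta)$. Comparison with multiples of $x$ and of $W$, using (\ref{barrier}), completes the induction.

The gradient estimate now controls one derivative $y\partial_y$, and the equations control the higher ones. So $w=\cO(y^2)$, $V,p=\cO(y)$ and $b=\cO(y^\mu)$. The equation for $w$ reads
\[
w_{yy}+w_{uu}=\frac{e^{2w}-1}{\sinh^2y}-e^{-2y}b .
\]
It gives $y^{-2}\big(y^4(w/y^2)_y\big)_y=w_{yy}-2w/y^2=\cO(y^\delta)$. Likewise $V_{yy}=4|\beta(e^{iu})|^2+\cO(y^\delta)$ and $p_{yy}=\cO(y^\delta)$. Integrating each twice gives (\ref{exp}).
\end{proof}

In these coordinates the two parts of the metric are
\begin{equation}\label{parts}
\begin{aligned}
\theta^0&=d\tau+\tfrac12\big(\coth y-1+V_y-w_y\big)du+\tfrac12(w-V)_u\,dy,\\
|\chi|^2|dz|^2&=\Big|\frac{e^w}{2\sinh y}+\beta e^{V-y+2i\tau}\Big|^2(dy^2+du^2).
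\end{aligned}
\end{equation}
Put $B=\re(\beta(e^{iu})e^{2i\tau})$. Substituting (\ref{exp}), we obtain
\begin{equation}\label{asym}
ds^2=(1+4By)\frac{dy^2}{4y^2}+\frac{\gamma}{2y}+\dots,\qquad
\gamma=-2\,d\tau\,du+(1-V_1+2B)\,du^2 .
\end{equation}
Each omitted component is a smooth function of $(\tau,u)$ plus $\cO(y^\delta)$.

By (\ref{flux}), $\langle p_1\rangle=1-\nu$. So there is a harmonic function $H$, smooth on $\bar D$, with outward normal derivative $p_1-(1-\nu)$. Define
\begin{equation}\label{T}
T=\tau+\tfrac12\tilde H,\qquad d\tilde H=d^cH .
\end{equation}
On the boundary $dT=d\tau+\frac12(p_1-1+\nu)du$, so
\[
\gamma=-2\,du\,(dT-\lambda\,du),\qquad \lambda=\tfrac12(\nu+p_1-V_1)+B .
\]
Since $p\ge V$ and $|B|\le\nu/4$, we have $\lambda\ge\nu/4$. Also $\lambda$ is bounded.

On the universal cover of the boundary, each null curve $dT/du=\lambda$ therefore crosses $T=0$ exactly once. Call the value of $u$ there $-v$. Then $(u,v)$ are global coordinates, $v_T>0$, and $v\to v-2\pi$ when $u\to u+2\pi$. With $u=t-\phi$ and $v=t+\phi$ we get
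\[
\gamma=\Omega^2\eta,\qquad \eta=-dt^2+d\phi^2,\qquad \Omega^2=2/v_T,\qquad \phi\sim\phi+2\pi .
\]
Put $r^2=\Omega^2/(2y)$. The resulting cross term $-2\,dr\,d\ln\Omega/r$ is removed by the substitution $x^i\to x^i-\eta^{ij}\partial_j\ln\Omega/(2r^2)$, where $x^i=(t,\phi)$. This leaves
\begin{equation}\label{bh}
g_{rr}=\frac1{r^2}+\frac{h_{rr}+o(1)}{r^4},\qquad g_{ri}=O(r^{-3}),\qquad g_{ij}=r^2\eta_{ij}+h_{ij}+o(1),
\end{equation}
where $h_{rr}$ and $h_{ij}$ are smooth functions of $(t,\phi)$.

These are the boundary conditions of Brown and Henneaux \cite{bh}. The gauge field has $f_i=O(r^{-\mu})$, as in \cite{fm}, and its surface terms vanish at infinity. The charges, normalized as for the BTZ metric, are the finite quantities
\begin{equation}
M=\langle h_{rr}+2h_{\phi\phi}\rangle,\qquad J=-2\langle h_{t\phi}\rangle .
\end{equation}

We now evaluate them for $\beta=0$. Then $V=p$, $\lambda=\nu/2$, $\Omega^2=\nu$, and $T=\nu t$ on the boundary. From (\ref{parts}),
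\begin{align*}
\theta^0&=\nu\,dt+\Big(\frac1{2y}-\frac\nu2+\big(\tfrac16-w_2\big)y+\cO(y^{1+\delta})\Big)du+\cO(y)\,dy,\\
\frac{e^{2w}}{4\sinh^2y}&=\frac1{4y^2}+\frac{w_2}2-\frac1{12}+\cO(y^\delta).
\end{align*}
Hence $h_{rr}=0$ and $h_{ij}dx^idx^j=\frac14(6w_2-1)\,du^2-\frac14\nu^2dv^2$. This gives
\begin{equation}\label{MJ}
M=J-\nu^2,\qquad J=3\langle w_2\rangle-\tfrac12(1-\nu^2).
\end{equation}

All of these solutions rotate. Near the boundary $s_\zeta=y\,\Pi_\zeta(u)+O(y^2)$, where $\Pi_\zeta$ is the Poisson kernel, and $w_\zeta=\frac16(1-\nu^2)s_\zeta^2+O(s_\zeta^4)$. By (\ref{jensen}) and Fatou's lemma, $6w_2\ge(1-\nu^2)\int\Pi_\zeta^2\,d\sigma$. Since $\langle\Pi_\zeta^2\rangle=(1+|\zeta|^2)/(1-|\zeta|^2)$,
\begin{equation}\label{Jpos}
J\ge(1-\nu^2)\int\frac{|\zeta|^2}{1-|\zeta|^2}\,d\sigma>0 .
\end{equation}

For the radial solutions with $P_0=z^k$, the charges can be found exactly. Put $Y=U-y$ and $\hat b=e^{-2y}b$, and let a prime denote $d/dy$. The equations are
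\[
Y''=4e^{2Y}-\hat b,\qquad p''=-\hat b,\qquad \hat b'=-\big(2k+2+\mu+\mu(Y'-p')\big)\hat b .
\]
They have the first integral
\[
Y'^2-4e^{2Y}-p'^2+\frac2\mu\Big((2k+2+\mu)p'-\hat b\Big)=1,
\]
whose value is read off at the centre $y=\infty$. As $y\to0$ we have $Y'^2-4e^{2Y}\to1-6w_2$, $p'\to1-\nu$ and $\hat b\to0$. So $6w_2=1-\nu^2+4(k+1)(1-\nu)/\mu$, and
\begin{equation}\label{exact}
J=\frac{2(k+1)(1-\nu)}\mu,\qquad M=\frac{2(k+1)(1-\nu)}\mu-\nu^2 .
\end{equation}
As a check, the phase of $f$ is $(k+1+\mu\nu)t-(k+1)\phi$. Its angular velocity is $1+\mu\nu/(k+1)$, which equals $dM/dJ$ computed from (\ref{exact}), as the first law requires.

\section{Causal Rotating Solutions}

We can now state the main result.

\begin{thm}
Let $\mu>0$ and $0<\nu<1$. Let $P_0\not\equiv0$ and $\beta$ be holomorphic near $\bar D$ and satisfy (\ref{data}). Then Proposition 3 and (\ref{sol}) give a smooth self-dual solution of (\ref{eom}) on $\mathbb R\times D\cong\mathbb R^3$, with $f\not\equiv0$ and the following properties.
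\begin{enumerate}
\item[(i)] It is asymptotically anti-de Sitter in the sense of (\ref{bh}), with finite $M$ and $J$.
\item[(ii)] The function $T$ has timelike gradient everywhere. The spacetime is thus stably causal and has no closed causal curves.
\item[(iii)] There is no horizon: every point can send signals to infinity and receive signals from it.
\item[(iv)] If $\beta=0$, then $\partial_\tau$ is a unit timelike Killing vector and the spacetime is geodesically complete. Moreover $J>0$ and $M=J-\nu^2$. For $P_0=z^k$ the metric can be chosen circularly symmetric, with charges (\ref{exact}).
\item[(v)] If $\beta\not\equiv0$, the metric depends on $\tau$, with period $\pi$.
\item[(vi)] Suppose that $P_0$ has two distinct zeros in $D$. If $\beta=0$, the only Killing vectors are the constant multiples of $\partial_\tau$. If $\beta\not\equiv0$, there is no nonzero Killing vector.
\item[(vii)] If two of the solutions are isometric, the zero sets of their functions $P_0$ in $D$ are related by a conformal or anticonformal automorphism of $D$. The family is therefore infinite-dimensional modulo isometry.
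\end{enumerate}
\end{thm}

\begin{proof}
Part (i) and the statements about the charges were proved in section 4. Part (v) follows from $|\chi|^2=e^{2U}+|\beta|^2e^{2V}+2e^{U+V}\re(\beta e^{2i\tau})$.

(ii) Put $\psi=\frac12(U-p-H)$. By (\ref{T}),
\[
\theta^0=dT+\kappa,\qquad \kappa=d^c\psi+\tfrac12d^c(p-V).
\]
So $\langle dT,dT\rangle=-1+|\kappa|^2/|\chi|^2$, where $|\kappa|$ is the Euclidean norm. We must show that $|\kappa|<|\chi|$.

We apply the maximum principle to an auxiliary function of $\psi$ and its gradient, following the general method described in \cite{sperb}. Define
\[
\Phi=e^{2\psi}\big(1-e^{-2U}|\nabla\psi|^2\big),\qquad S=\psi_{zz}+2\psi_z^2-2U_z\psi_z .
\]
Using $|\nabla\psi|^2=4\psi_z\psi_{\bar z}$, $\psi_{z\bar z}=\frac12e^{2U}$ and $U_{z\bar z}=e^{2U}-\frac14b$, we find
\[
\Phi_z=-4e^{2\psi-2U}\psi_{\bar z}S,\qquad S_{\bar z}=\tfrac12b\,\psi_z,\qquad
\big(e^{2\psi-2U}\psi_{\bar z}\big)_{\bar z}=e^{2\psi-2U}\bar S .
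\]
It follows that
\begin{equation}
\Phi_{z\bar z}=-e^{2\psi-2U}\big(4|S|^2+2b|\psi_z|^2\big)\le0 .
\end{equation}

Next we find the boundary value of $\Phi$. Regarding $z$ as a vector, $\nabla\psi=z/x+\frac12\nabla(w-p-H)$. The second term is continuous on $\bar D$, and by the choice of $H$ its outward normal component is $\frac12(1-\nu)$. So, uniformly as $x\to0$,
\[
|\nabla\psi|^2=\frac1{x^2}-\frac\nu x+o(1/x),\qquad e^{2U}=\frac1{x^2}+O(1).
\]
Since $\Phi=e^{-p-H-U}(e^{2U}-|\nabla\psi|^2)$, we get $\Phi\to\nu e^{-H}$.

The function $e^{-H}$ is subharmonic. Thus $\Phi-\nu e^{-H}$ is superharmonic with zero boundary values, and so it is nonnegative. Hence $e^{2U}-|\nabla\psi|^2\ge\nu e^{U+p}\ge\nu e^U$, which implies
\begin{equation}\label{grad}
|\nabla\psi|\le e^U-\nu/2 .
\end{equation}

Finally, $p-V$ is the Green potential of $4|\beta|^2e^{2V}\le\nu^2/4$. We have $|\nabla s_\zeta|\le2/|z-\zeta|$ and $\int_D|z-\zeta|^{-1}d^2\zeta\le2\pi$, so $|\nabla(p-V)|\le\nu^2/2$. Together with (\ref{grad}) and (\ref{chi}), this gives
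\[
|\kappa|\le e^U-\frac\nu2+\frac{\nu^2}4<e^U-\frac\nu4\le|\chi| .
\]

(iii) By (\ref{asym}), the metric $2y\,ds^2$ extends continuously to $y=0$ in the coordinates $(\tau,u,\sqrt y)$, where it equals $2(d\sqrt y)^2+\gamma$. It is periodic in $\tau$, and the boundary is timelike. So there is $y_0>0$ such that every point with $y<y_0$ is joined to the boundary by both future and past directed causal curves. Any other point reaches this region in either time direction: lift a path in $D$ by solving $\theta^0=\pm|\chi|\,|dz|$ for $\tau$.

(iv) For $\beta=0$ the metric is $-(\theta^0)^2+e^{2U}|dz|^2$. Along a geodesic, the $\theta^0$ component of the velocity is conserved. The projection to $D$ therefore has constant speed in the metric $e^{2U}|dz|^2$, which is complete because $e^U\ge1/x$. On a bounded parameter interval the projection stays in a compact set, and $\dot z$ and $\dot\tau$ stay bounded. So the geodesic can be continued.

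(vi) By (\ref{eom}), ${\rm Ric}+2g=b\,|dz|^2$. On the dense set $b>0$, the kernel of this tensor is spanned by the unit vector $\partial_\tau$. A Killing vector $\xi$ therefore preserves $\partial_\tau$, $\theta^0$ and
\[
d\theta^0=2\big(e^{2U}-|\beta|^2e^{2V}\big)[dz] .
\]
So $\xi$ projects to a conformal vector field on $D$ which is a Killing vector of the complete metric $(e^{2U}-|\beta|^2e^{2V})|dz|^2$. Its flow consists of M\"obius automorphisms of $D$, and it fixes each of the finitely many zeros of $b$. An automorphism with two fixed points in $D$ is the identity. Hence $\xi=h\,\partial_\tau$, and $\mathcal L_\xi\theta^0=dh=0$. By (v), $\partial_\tau$ is a Killing vector only if $\beta=0$.

(vii) In the same way, an isometry maps $\partial_\tau$ to $\pm\partial_\tau$. It induces an angle-preserving diffeomorphism of $D$ which matches the zeros of $b$. Taking $P_0$ to be a polynomial with $N$ simple zeros in $D$ gives at least $2N-3$ real moduli, and $N$ is arbitrary.
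\end{proof}

As $\nu\to1$, the charges (\ref{exact}) tend to those of anti-de Sitter space, $M=-1$ and $J=0$. As $\nu\to0$, they tend to $M=J=2(k+1)/\mu$, which satisfy the extreme BTZ relation found in \cite{fm}.

The bound $2\pi$ on $\int_Db$ cannot be raised. Suppose that a solution of (\ref{wV}), (\ref{b}) with $\beta=0$ and zero boundary values satisfies (\ref{flux}) with $\nu<0$. The barrier (\ref{barrier}) and Proposition 4 still apply, and they give $\gamma=-2\,du\,dT+\nu\,du^2$. The boundary circles of constant $T$ are then timelike, so there are closed timelike curves near infinity.

\section{Comparison with Previous Solutions}

The self-dual solutions of \cite{clem,fm,do} depend on finitely many constants, have two Killing vectors, and contain closed timelike curves. The stationary solutions found here share their good properties: a self-dual field falling off as $r^{-\mu}$, finite $M$ and $J$, geodesic completeness and no horizon. In addition they have a smooth centre and a global time function, and they contain an arbitrary holomorphic function. The second function $\beta$ removes stationarity as well. The price is a second gauge field, and Proposition 1 shows that this cannot be avoided for self-dual or strictly stationary solitons. The tail of our field rotates in phase, whereas that of \cite{fm} is constant.

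The other well-known exact solutions with one gauge field, the G\"odel particles and black holes of \cite{bbcg}, have a field of constant norm and are not asymptotically anti-de Sitter. The no-hair theorem of \cite{abbg} concerns circularly symmetric black holes. Proposition 1(b) is a counterpart for solitons which needs no circular symmetry.

Several ingredients have precedents. The stress tensor of (\ref{sol}) has the form of dust, and circularly symmetric rotating dust with $\Lambda<0$ was studied in \cite{dust}. For $\beta=0$ the metric has the form used by Hul\'\i k, Proch\'azka and Raeymaekers \cite{hpr} for point masses. The Liouville equation with sources, its boundary condition on the disc, and the one-particle solution $w_\zeta$ all appear there. Here the source is a dynamical field, which has to be found together with the metric. Raeymaekers \cite{ray} studied chronology protection for stationary, circularly symmetric metrics, whereas the proof of (ii) uses no symmetry.

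The use of a complex field with a rotating phase comes from boson stars, treated for scalars in 2+1 dimensions in \cite{ar}. The closest analogues of our stationary solutions are the superstrata of three-dimensional gauged supergravity \cite{strata}. These also depend on holomorphic data and approach the extreme BTZ black hole, but they involve scalar and non-abelian gauge fields with couplings fixed by supersymmetry. We are not aware of earlier smooth, causal, asymptotically anti-de Sitter solitons supported by Maxwell-Chern-Simons fields alone.

Two questions remain open. We have not shown that the data determine the solution of Proposition 3 uniquely. Also, we have proved geodesic completeness only for $\beta=0$. The oscillating solutions are smooth and causal for all $\tau$, but we have not excluded an unbounded blueshift of trapped geodesics in them.

\end{document}
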